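# One completion lemma for the logic of resources and capabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bílková, Greco, Palmigiano, Tzimoulis and Wijnberg proved that their logic LRC is canonical and that its calculus D.LRC is sound, complete and conservative and admits cut elimination. We obtain these results from one elementary completion lemma, applied first to filters and ideals and then to cut-free derivability. We also give a short proof of the disjunction property, which repairs the original argument.

## 1. Known results and what is new

The theorem below is due to [1], which contains the only proof I know for LRC. That proof has four separate components.

- Canonicity is checked axiom by axiom, first on closed and open elements and then in general, with the help of several theorems on extensions of operators.
- Soundness of the calculus uses the correspondence algorithm ALBA.
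- Completeness uses a formal derivation of each axiom.
- Cut elimination uses the Belnap-style metatheorem of [2].

General results exist for normal operators [3, 4]. They do not apply directly, because the capability connective $\triangleright$ is merely monotone in its second argument, and so D.LRC lacks Belnap's display property [5]. Monotone modalities over a classical base are treated in [6] by translation into other calculi.

**The new contribution is a proof that replaces these four components by one argument.** We observe that the structural rules hold for the filters and ideals of any LRC-algebra. We then show that these rules survive completion. This needs only the connectives in the *conclusions* of the rules to be displayable, which is true in D.LRC. Canonicity and cut-free completeness are two instances of this fact.

Beyond elementary order theory and intuitionistic logic, we use only the description of the canonical extension of a bare distributive lattice, stated in §2.1. We obtain completeness for all structural sequents, slightly more than [1] states. The proof of cut elimination is semantic and supplies no reduction procedure.

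The ingredients have a history. Semantic cut elimination and the preservation of structural rules follow Okada [7], Galatos–Jipsen [8], Ciabattoni–Galatos–Terui [9] and, for display calculi, [4]. Building canonical extensions from filters and ideals follows Ghilardi–Meloni [10] and Gehrke–Harding [11]. Section 6 is an algebraic form of Aczel's slash [12].

## 2. Definitions and statement

### 2.1 The logic

There are two types of terms, *formulas* and *resources*. An **LRC-algebra** $F$ has a carrier for each type, $\mathbb A$ and $\mathbb Q$, and operations
$$\Diamond:\mathbb A\to\mathbb A,\qquad \Diamond_r:\mathbb Q\to\mathbb A,\qquad \triangleright:\mathbb Q\times\mathbb A\to\mathbb A,\qquad \triangleright_r:\mathbb Q\times\mathbb Q\to\mathbb A.$$
They satisfy the following conditions, in which "finite" includes "empty".

**(A1)** $\mathbb A$ is a Heyting algebra. $(\mathbb Q,\sqcap,\sqcup,0,1)$ is a bounded distributive lattice with an associative product whose unit is $1$.

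**(A2)** The product, $\Diamond$ and $\Diamond_r$ preserve finite joins in each argument. Both $\triangleright$ and $\triangleright_r$ turn finite joins in the first argument into meets. In the second argument, $\triangleright_r$ preserves finite meets and $\triangleright$ is monotone.

**(A3)** The axioms B3, BD1 and BD2 hold:
$$\alpha\triangleright(\beta\triangleright a)\le(\alpha\cdot\beta)\triangleright a,\qquad \Diamond_r\alpha\wedge(\alpha\triangleright a)\le\Diamond a,\qquad \alpha\triangleright_r\beta\le\alpha\triangleright\Diamond_r\beta .$$

The Hilbert system of LRC extends intuitionistic logic by schemas expressing these laws and rules expressing the monotonicity or antitonicity of the operations. It is therefore sound, and its terms modulo provable equivalence form an LRC-algebra, the *Lindenbaum algebra*. Write $T\vdash_H A$ if $\bigwedge T_0\to A$ is a theorem for some finite $T_0\subseteq T$. Write $\alpha\vdash_H\beta$ for provable resource entailment.

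Call $F$ **complete** if both lattices are complete, binary meets distribute over arbitrary joins and dually, and (A2) holds for arbitrary joins and meets. Call it **perfect** if, in addition, each lattice is isomorphic to the lattice of up-sets of a poset.

We use the following standard fact [13]. A bounded distributive lattice $L$ embeds in the lattice $L^\delta$ of up-sets of its poset of prime filters. Call meets of elements of $L$ *closed*, and joins of elements of $L$ *open*. Then:

- *Density.* Every element of $L^\delta$ is a join of closed elements and a meet of open elements.
- *Compactness.* If $U,V\subseteq L$ and $\bigwedge U\le\bigvee V$, the same inequality holds for some finite subsets of $U$ and $V$.

The **canonical extension** $F^\delta$ has carriers $\mathbb A^\delta,\mathbb Q^\delta$. For $f\in\{\cdot,\Diamond,\Diamond_r\}$ and $g\in\{\triangleright,\triangleright_r\}$ its operations are
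$$f^\sigma(\bar u)=\bigvee_{\bar k\le\bar u}\ \bigwedge_{\bar k\le\bar a}f(\bar a),\qquad g^\pi(q,u)=\bigwedge_{k\le q,\ u\le o}\ \bigvee_{k\le\alpha,\ b\le o}g(\alpha,b).\tag{1}$$
Here $k$ and the entries of $\bar k$ are closed, $o$ is open, and $\bar a,\alpha,b$ lie in $F$.

### 2.2 The calculus D.LRC

Structures are built from terms by structural connectives. Each structure has a type and a side, *left* or *right*, and a term may be used on either side. A sequent $x\vdash y$ consists of a left and a right structure of the same type.

Below, $x,\gamma$ and their primed versions are left, and $y,\omega$ and their primed versions are right. The letters $\gamma,\omega$ have resource type. The letters $x,y$ have formula type in P4–P7 and in the modal rules, and may have either type elsewhere.

**Display postulates.** The sequents in each row are interderivable.
$$\begin{array}{llll}
\text{P1}& x;x'\vdash y & x'\vdash x>y & x\vdash y<x'\\
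\text{P2}& x\vdash y;y' & y>x\vdash y' & x<y'\vdash y\\
\text{P3}& \gamma\odot\gamma'\vdash\omega\quad & \gamma'\vdash\gamma\gtrdot\omega\quad & \gamma\vdash\omega\lessdot\gamma'\\
\text{P4}& \circ x\vdash y & x\vdash\bullet y\\
\text{P5}& \circ_r\gamma\vdash y & \gamma\vdash\bullet_r y\\
\text{P6}& x\vdash\gamma\trianglerighteq y & \gamma\vdash x\blacktriangleright y\\
\text{P7}& x\vdash\gamma\trianglerighteq_r\omega & \gamma\vdash x\blacktriangleright_r\omega & \gamma\mathbin{\blacktriangle}x\vdash\omega
\end{array}$$
The table lists all structural connectives except a constant $I$ for each type and side. A symbol used for different types or sides denotes different connectives.

**Structural rules.**

- *Lattice rules.* For each type and side, "$;$" obeys exchange, associativity, unit, weakening and contraction. On the left the last three are
$$I;x\vdash y\Leftrightarrow x\vdash y,\qquad x\vdash y\Rightarrow x';x\vdash y,\qquad x;x\vdash y\Rightarrow x\vdash y.$$
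- *Monoid rules.* The antecedents $(\gamma\odot\gamma')\odot\gamma''$ and $\gamma\odot(\gamma'\odot\gamma'')$ are interchangeable. So are $I\odot\gamma$, $\gamma$ and $\gamma\odot I$.
- *Modal rules.*
$$\frac{x\vdash\gamma\trianglerighteq(\gamma'\trianglerighteq y)}{x\vdash(\gamma\odot\gamma')\trianglerighteq y}\,\text{B3}\qquad
\frac{x\vdash\gamma\trianglerighteq\bullet y}{x\vdash\circ_r\gamma>y}\,\text{BD1}\qquad
\frac{x\vdash\gamma\trianglerighteq_r\bullet_r y}{x\vdash\gamma\trianglerighteq y}\,\text{BD2}$$

**Logical rules.** Each logical connective has a structural counterpart, denoted by a hat. The $\hat f$ form left structures and the $\hat g$ form right structures.
$$\begin{array}{c|ccccc} f&\top,1&\wedge,\sqcap&\cdot&\Diamond&\Diamond_r\\ \hline \hat f&I&;&\odot&\circ&\circ_r\end{array}\qquad
\begin{array}{c|ccccc} g&\bot,0&\vee,\sqcup&\to&\triangleright&\triangleright_r\\ \hline \hat g&I&;&>&\trianglerighteq&\trianglerighteq_r\end{array}$$
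For a term $t$, let $z\bowtie t$ mean $z\vdash t$ if $z$ is left, and $t\vdash z$ if $z$ is right. The rules are $p\vdash p$ for atoms, and
$$\frac{\hat f(\bar t)\vdash y}{f(\bar t)\vdash y}\qquad
\frac{z_i\bowtie t_i\ \ (\text{all }i)}{\hat f(\bar z)\vdash f(\bar t)}\qquad
\frac{x\vdash\hat g(\bar t)}{x\vdash g(\bar t)}\qquad
\frac{z_i\bowtie t_i\ \ (\text{all }i)}{g(\bar t)\vdash\hat g(\bar z)}.$$

**Cut.** Given $t\vdash y$, replace a right occurrence of the structure $t$ in another sequent by $y$. For resource terms, the occurrence must be the whole succedent.

*Comparison with the presentation in [1].* That paper writes the resource versions of $I$, "$;$", $>$, $<$ as $\Phi$, comma, $\sqsupset$, $\sqsubset$. It uses the rules for $\sqcap$ without listing them. The other differences do not affect derivability, with or without cut.

- Its rules $W_\Phi$, D2, D4 and B7 replace an isolated $I$ by a structure. They follow from weakening, exchange and unit.
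- Its rules *dis*, D1, D3, B1, B4 and B6 replace $c(z);c(z')$ by $c(z;z')$. To derive them, display $z$ and $z'$ in turn, weaken each to $z;z'$, and contract.
- Our left unit rule for resources is derivable there: display $I$, replace it by $x$ using $W_\Phi$, and contract. The converse direction is weakening.

In a complete algebra, sequents are interpreted as in [1]. Read $\vdash$ as $\le$, read $\hat f,\hat g$ as $f,g$, and read the other structural connectives as the adjoints specified by P1–P7.

### 2.3 The theorem

**Theorem.**

1. *Canonicity.* For every LRC-algebra $F$, the extension $F^\delta$ is a perfect LRC-algebra with $F$ as a subalgebra.
2. *Strong completeness.* $T\vdash_H A$ iff $\bigwedge v[T]\le v(A)$ for all valuations $v$ in perfect LRC-algebras. The same holds for resource entailments.
3. *Soundness, completeness and cut elimination.* A sequent is derivable in D.LRC iff it is valid in all perfect LRC-algebras, iff it has a cut-free derivation. Such a derivation contains only subterms of terms in its conclusion.
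4. *Conservativity.* For terms $s,t$ of the same type, $s\vdash t$ is derivable iff $s\vdash_H t$.
5. *Disjunction property.* If $A\vee B$ is a theorem of LRC, then so is $A$ or $B$.

## 3. From algebras to frames

A **frame** has a set of left elements and a set of right elements for each type, and an operation for each structural connective. It also has a relation $\vdash$ between left and right elements of the same type, closed under the display postulates and structural rules. No form of identity or cut is required.

**Lemma 1.** *The filters (left) and ideals (right) of an LRC-algebra $F$ form a frame $F_*$, where $x\vdash y$ means $x\cap y\ne\varnothing$. Its operations preserve inclusion.*

Filters and ideals are nonempty and may be improper.

*Proof.* Let $\hat f(\bar z)$ be the upward closure of $\{f(\bar a):a_i\in z_i\}$. Let $\hat g(\bar z)$ be the downward closure of $\{g(\bar a):a_i\in z_i\}$. By monotonicity these sets are directed downward and upward respectively, so we obtain a filter and an ideal.

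The first sequent in each of P1–P7 now says that some members of the given filters and ideals satisfy, respectively,
$$a\wedge a'\le b,\quad a\le b\vee b',\quad \alpha\cdot\alpha'\le\beta,\quad \Diamond a\le b,\quad \Diamond_r\alpha\le b,\quad a\le\alpha\triangleright b,\quad a\le\alpha\triangleright_r\beta .$$
Every other sequent in the row isolates one variable. Define the structure opposite that variable to be the set of elements that satisfy the inequality in its place, for some members of the other variables. For example,
$$\bullet y=\{a:\Diamond a\in y\},\qquad x\blacktriangleright y=\{\alpha: a\le\alpha\triangleright b\text{ for some }a\in x,\ b\in y\}.$$
For a fixed choice of the other members, the solutions form an ideal if the isolated variable is left, and a filter if it is right. This is (A2) or distributivity. The union over all choices is directed, so it too is an ideal or a filter. The two definitions of the counterpart of $\to$ agree by Heyting residuation. The display postulates and the preservation of inclusion now hold by definition.

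The lattice rules hold because "$;$" is the join, and $I$ the least element, among filters or ideals ordered by inclusion. The monoid rules hold because $\odot$ is associative with unit $\{1\}$.

For each modal rule, the premise supplies $a\in x$ and $\alpha\in\gamma$ as follows, and (A3) gives the conclusion.

- B3: $a\le\alpha\triangleright(\beta\triangleright b)$ with $\beta\in\gamma'$ and $b\in y$. Hence $a\le(\alpha\cdot\beta)\triangleright b$.
- BD1: $a\le\alpha\triangleright b$ with $\Diamond b\in y$. Hence $a\le\Diamond_r\alpha\to\Diamond b$.
- BD2: $a\le\alpha\triangleright_r\beta$ with $\Diamond_r\beta\in y$. Hence $a\le\alpha\triangleright\Diamond_r\beta$. ∎

**Corollary 2.** *D.LRC is sound in every complete LRC-algebra.*

*Proof.* In a complete algebra, the solution sets for fixed members are closed under arbitrary joins or meets, so they are principal. Thus the principal filters and ideals form a subframe of $F_*$. On their generators, $\vdash$ is $\le$ and the connectives have their intended meanings. This verifies the display postulates and structural rules.

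Since the operations preserve inclusion, a true sequent stays true when a left substructure decreases in value or a right one increases. This verifies cut and the logical rules. ∎

## 4. The completion lemma

A **completion** of a frame $W$ consists of a complete lattice for each type, with a map $z\mapsto|z|$ from the left and right elements into it, such that:

- $|x|\le|y|$ iff $x\vdash y$, for left $x$ and right $y$;
- every lattice element is a join of images of left elements and a meet of images of right elements.

A completion always exists. Put $|y|=\{x:x\vdash y\}$, take the lattice of all intersections of these sets, and let $|x|$ be its least member containing $x$.

Say that $z$ **approximates** a lattice element $u$, written $z\rightsquigarrow u$, if $z$ is left and $|z|\le u$, or $z$ is right and $u\le|z|$. Then
$$u\le w\quad\text{iff}\quad x\vdash y\ \text{ for all left }x\rightsquigarrow u\text{ and all right }y\rightsquigarrow w.\tag{2}$$
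Extend each structural connective $c$ to the completion by
$$c(\bar u)=\begin{cases}\bigvee\{|c(\bar z)|:\bar z\rightsquigarrow\bar u\}&\text{if $c$ forms left structures,}\\[2pt] \bigwedge\{|c(\bar z)|:\bar z\rightsquigarrow\bar u\}&\text{if $c$ forms right structures.}\end{cases}\tag{3}$$
Here each $z_i$ has the type and side that $c$ requires. The extension is monotone in arguments on the same side as its value, and antitone in the others. Moreover,
$$\bar z\rightsquigarrow\bar u\quad\text{implies}\quad c(\bar z)\rightsquigarrow c(\bar u).\tag{4}$$

**Lemma 3.** *Every completion of a frame is a complete LRC-algebra, with each logical connective interpreted by the extension (3) of its structural counterpart. The other structural connectives extend to the intended adjoints.*

*Proof.* **Step 1: sequents can be tested on approximants.** Let $S$ be a sequent built from structure variables. By (2) and (4), if $S(\bar u)$ holds in the completion, then $S(\bar z)$ holds in $W$ for all $\bar z\rightsquigarrow\bar u$.

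Call $S$ *simple* if no variable occurs twice and the second argument of every $\trianglerighteq$ and $\blacktriangleright$ is a variable. We prove the converse for simple $S$, by induction on its number of connectives, counting constants. With no connectives, the converse is (2).

Otherwise choose an innermost connective $c$. Say that it forms a left structure, the other case being dual. Write
$$S(\bar z,\bar z')=S'(c(\bar z),\bar z').$$
The two lists of variables are disjoint, and $S'$ is simple with one connective fewer.

P1–P7 can isolate every argument of every connective, except the second arguments of $\trianglerighteq$ and $\blacktriangleright$. Our occurrence of $c$ lies inside no such argument. Applying the postulates from the outside in, we find a structure $Y(\bar z')$ such that, in $W$,
$$S'(x,\bar z')\quad\text{iff}\quad x\vdash Y(\bar z').$$

Suppose $S$ holds at all approximants of $(\bar u,\bar u')$, and fix $\bar z'\rightsquigarrow\bar u'$. Then $|c(\bar z)|\le|Y(\bar z')|$ for every $\bar z\rightsquigarrow\bar u$. Taking the join gives $c(\bar u)\le|Y(\bar z')|$. Hence $S'(x,\bar z')$ holds for every $x\rightsquigarrow c(\bar u)$. Since $\bar z'$ was arbitrary, induction gives $S'(c(\bar u),\bar u')$, as required.

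**Step 2: the rules hold in the completion.** Every display postulate and structural rule has a simple conclusion containing all the variables of the rule. If its premise holds at $\bar u$, then it holds in $W$ at all approximants of $\bar u$. So does its conclusion, because $W$ is a frame. By Step 1, the conclusion holds at $\bar u$.

**Step 3: the rules give the axioms.** On the left, weakening and exchange give $u;u'\le u\wedge u'$. For $w=u\wedge u'$, contraction and monotonicity give $w\le w;w\le u;u'$. So the left "$;$" is meet, and the unit rule makes the left $I$ the top. Dually, the right "$;$" is join and the right $I$ is the bottom.

Now P1–P7 are adjunctions between complete lattices. They show that the right $>$ is Heyting implication. They also give both infinite distributive laws and the infinitary preservation properties in (A2). The monotonicity of $\triangleright$ was noted after (3), and the monoid rules give the rest of (A1).

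Finally, in each modal rule take $x$ equal to the right side of the premise. This gives axiom B3 and
$$\alpha\triangleright\bullet y\le\Diamond_r\alpha\to y,\qquad \alpha\triangleright_r\bullet_r y\le\alpha\triangleright y .$$
In the first inequality put $y=\Diamond a$ and use $a\le\bullet\Diamond a$ to get BD1. In the second put $y=\Diamond_r\beta$ and use $\beta\le\bullet_r\Diamond_r\beta$ to get BD2. ∎

## 5. Two applications

### Filters and ideals: parts 1 and 2

Map the frame $F_*$ into $\mathbb A^\delta,\mathbb Q^\delta$ by $|x|=\bigwedge x$ and $|y|=\bigvee y$. Compactness and density say that this is a completion. Compactness also gives
$$x=\{a\in F:|x|\le a\},\qquad y=\{b\in F:b\le|y|\}.$$
Thus for the product and the four modalities, formula (3) is exactly formula (1). By Lemma 3, $F^\delta$ is a complete LRC-algebra. Its lattices are lattices of up-sets, so it is perfect.

Every approximant of an element $a\in F$ contains $a$, and the operations of $F_*$ preserve inclusion. For arguments in $F$, the extremum in (3) is therefore attained at their principal filters and ideals. So the embedding $F\to F^\delta$ preserves the logical operations, which proves part 1. If $F$ is complete, the embedding preserves all structural operations for the same reason.

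For part 2, soundness was noted in §2.1. Conversely, let $F$ be the Lindenbaum algebra, and value each term $t$ at its class $[t]$ in $F^\delta$. If $\bigwedge_{B\in T}[B]\le[A]$, compactness gives $T\vdash_H A$. Likewise $[\alpha]\le[\beta]$ gives $\alpha\vdash_H\beta$. ∎

### Cut-free derivability: parts 3 and 4

The structures themselves form a frame, with $\vdash$ read as cut-free derivability. Let $G$ be a completion of it. By Lemma 3, $G$ is a complete LRC-algebra. Write $t^L,t^R$ for a term $t$ used as a left or right structure, and define a valuation by $v(p)=|p^L|$.

**Claim.** *Every structure $z$ approximates its value $v(z)$.*

By (4), it suffices to prove $|t^L|\le v(t)\le|t^R|$ for terms, which we do by induction. For atoms this is the axiom $p\vdash p$.

Let $t=f(\bar t)$. The first logical rule says that $\hat f(\bar t)\vdash y$ implies $t\vdash y$. Together with (4) and the induction hypothesis, this gives
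$$|t^L|\le|\hat f(\bar t)|\le v(t).$$
Next let $\bar z\rightsquigarrow v(\bar t)$. By (2) and the induction hypothesis, each $z_i\bowtie t_i$ has a cut-free derivation. The second logical rule gives $\hat f(\bar z)\vdash t$. Taking the join in (3) gives $v(t)\le|t^R|$.

The case $t=g(\bar t)$ is dual and uses the other two logical rules. This proves the claim.

Suppose now that $x\vdash y$ is valid in all perfect algebras. It is then valid in $G^\delta$, and hence in $G$, since the embedding preserves all structural operations. By the claim,
$$|x|\le v(x)\le v(y)\le|y|.$$
So $x\vdash y$ has a cut-free derivation. Together with Corollary 2, this proves the equivalences in part 3.

In every rule other than cut, each term in a premise is a subterm of a term in the conclusion. This gives the subformula property. Part 4 follows from parts 2 and 3. ∎

## 6. The disjunction property

Let $H$ be the Heyting algebra of formulas modulo provable equivalence. Add a new top $\top^*$ to obtain a Heyting algebra $H^*$. Identifying $\top^*$ with the old top is a Heyting homomorphism $H^*\to H$.

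Call formulas of the form $\alpha\triangleright A$ or $\alpha\triangleright_r\beta$ *capability formulas*. Put $h(A)=\top^*$ for provable capability formulas. Put $h(A)=[A]$ for atoms and for all other formulas whose main connective is modal. Extend $h$ through the intuitionistic connectives of $H^*$.

Call $A$ *strong* if $h(A)=\top^*$. The homomorphism sends $h(A)$ to $[A]$, so strong formulas are theorems. We show that all theorems are strong.

A provable implication $B\to C$ is strong in either of two cases:

- **(a)** $B$ is not strong. Then $h(B)=[B]\le[C]\le h(C)$.
- **(b)** $C$ is a capability formula or a conjunction of them. By (a) we may assume that $B$ is strong. Then $C$ is a theorem, so its conjuncts are strong.

Split each biconditional axiom into two implications. Case (a) covers BD1, the axioms for $\Diamond$ and $\Diamond_r$, and the conclusions of their monotonicity rules, because neither $\bot$ nor a diamond formula is strong. The axioms $0\triangleright A$, $0\triangleright_r\alpha$ and $\alpha\triangleright_r1$ are strong by definition. Case (b) covers all other modal axioms and the conclusions of the rules for $\triangleright$ and $\triangleright_r$.

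Intuitionistic axioms are strong, and modus ponens preserves strength. Uniform substitution is redundant, since the axioms and rules are schemas. Hence every theorem is strong.

Finally, $h(A)\vee h(B)=\top^*$ forces $h(A)=\top^*$ or $h(B)=\top^*$. This proves part 5. ∎

**Remark.** Section 2.4 of the arXiv text of [1] also adds a new top. It sets $\alpha\triangleright^*u=\top^*$ if $\alpha=0$ or $\Diamond_r1\le u$, and $\alpha\triangleright^*u=\alpha\triangleright u$ otherwise. This need not preserve B3.

For example, take $\mathbb A=\{\bot<m<\top\}$ and $\mathbb Q=\{0<1\}$, with product $\sqcap$. Put
$$\Diamond u=1\triangleright u=\neg\neg u,\qquad 0\triangleright u=\top,\qquad \Diamond_r0=\bot,\qquad\Diamond_r1=\top,$$
and let $\alpha\triangleright_r\beta$ be $\top$ if $\alpha\le\beta$ and $\bot$ otherwise. This is an LRC-algebra, but
$$1\triangleright^*(1\triangleright^*m)=\top^*\not\le\top=(1\cdot1)\triangleright^*m.$$

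## References

1. M. Bílková, G. Greco, A. Palmigiano, A. Tzimoulis, N. Wijnberg, The logic of resources and capabilities, *Rev. Symb. Log.* 11 (2018), 371–410. arXiv:1608.02222.
2. S. Frittella, G. Greco, A. Kurz, A. Palmigiano, V. Sikimić, Multi-type sequent calculi, *Trends in Logic XIII* (2014).
3. G. Greco, M. Ma, A. Palmigiano, A. Tzimoulis, Z. Zhao, Unified correspondence as a proof-theoretic tool, *J. Logic Comput.* 28 (2018), 1367–1442.
4. G. Greco, P. Jipsen, F. Liang, A. Palmigiano, A. Tzimoulis, Algebraic proof theory for LE-logics. arXiv:1808.04642.
5. N. Belnap, Display logic, *J. Philos. Logic* 11 (1982), 375–417.
6. J. Chen, G. Greco, A. Palmigiano, A. Tzimoulis, Non-normal logics: semantic analysis and proof theory (extended version). arXiv:2009.14449.
7. M. Okada, A uniform semantic proof for cut-elimination and completeness of various first and higher order logics, *Theoret. Comput. Sci.* 281 (2002), 471–498.
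8. N. Galatos, P. Jipsen, Residuated frames with applications to decidability, *Trans. Amer. Math. Soc.* 365 (2013), 1219–1249.
9. A. Ciabattoni, N. Galatos, K. Terui, Algebraic proof theory for substructural logics: cut-elimination and completions, *Ann. Pure Appl. Logic* 163 (2012), 266–290.
10. S. Ghilardi, G. Meloni, Constructive canonicity in non-classical logics, *Ann. Pure Appl. Logic* 86 (1997), 1–32.
11. M. Gehrke, J. Harding, Bounded lattice expansions, *J. Algebra* 238 (2001), 345–371.
12. P. Aczel, Saturated intuitionistic theories, in *Contributions to Mathematical Logic*, North-Holland, 1968.
13. M. Gehrke, B. Jónsson, Bounded distributive lattices with operators, *Math. Japonica* 40 (1994), 207–215.
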